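\documentclass[12pt]{amsart}

\usepackage{fullpage,url,amssymb,enumerate,booktabs}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calB}{\mathcal{B}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{On the generalized Fermat equation $x^{13}+y^{13}=dz^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\leq 47$ be an odd prime different from $13$. We show that
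\[\frac{x^{13}+y^{13}}{x+y}=13^ez^p,\quad x,y,z\in\Z,\quad \gcd(x,y)=1,\quad e\in\{0,1\}\]
forces $|x|,|y|\leq 1$. This solves $x^{13}+y^{13}=dz^p$ unconditionally for every $d$ without prime factors congruent to $1$ modulo $13$. Best, Dahmen, and Freitas had treated $d=1$ for $p=5$ and, under GRH, for $p=7$. The proof attaches to a solution several points on one hyperelliptic curve. A descent then turns these points into more unramified extensions than the $13p$-th cyclotomic field has. We also give a criterion for larger primes $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\in\Z_{\geq 2}$, let $d$ be a nonzero integer, and consider the equation
\begin{equation}\label{eqn:GFE}
x^{13}+y^{13}=dz^n,\quad x,y,z\in\Z,\quad \gcd(x,y)=1.
\end{equation}
For $d=1$, Best, Dahmen, and Freitas~\cite[Theorem 1.1]{BDF} proved that $xyz=0$ when $n=5$ and, assuming GRH, when $n=7$. Their sieves reach all primes up to $47$, but for each exponent they leave a curve over a cubic field whose rational points must still be found. More recently, a proof of Beal's conjecture has been announced~\cite{OpenAI} (see~\cite[\S 1]{AMP}); it covers $d=1$ for all $n\geq 3$. The modular method has settled $d=3$; see~\cite{BCDF,BCDDF}.

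Our aim is to treat at once all $d$ with no prime factor $\ell\equiv 1\pmod{13}$. To do so, we give up all information on the factor $x+y$. Writing $\phi_{13}=(x^{13}+y^{13})/(x+y)\in\Z[x,y]$, we study
\begin{equation}\label{eqn:strong}
\phi_{13}(x,y)=13^ez^p,\quad x,y,z\in\Z,\quad \gcd(x,y)=1,\quad e\in\{0,1\}
\end{equation}
for prime $p$. This is a case of what Mih\u{a}ilescu calls the strong Fermat--Catalan equation, and it is not an instance of Beal's conjecture. We call a solution \emph{trivial} if $(x,y)$ is one of $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$, $\pm(1,-1)$. These pairs occur for every $p$.

The case of consecutive $x$ and $y$ in~\eqref{eqn:GFE} with $d=1$ is treated by cyclotomic methods in~\cite{AMP}. A general nonexistence assertion for the strong Fermat--Catalan equation is proposed in the preprint~\cite{Mih25}; we know of no confirmation of it, and~\cite{AMP} avoids relying on it. The recently announced proof of Vojta's conjecture (see~\cite[\S 1.4]{Turcas}) would dispose of~\eqref{eqn:strong} for all sufficiently large $p$. None of these announcements is used here. We prove the following.

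\begin{theorem}\label{thm:main}
Let $p\leq 47$ be an odd prime, $p\neq 13$. Then all solutions to~\eqref{eqn:strong} are trivial.
\end{theorem}

For coprime integers $a,b$ we have $13^2\nmid\phi_{13}(a,b)$, and every prime $\ell\neq 13$ dividing $\phi_{13}(a,b)$ satisfies $\ell\equiv 1\pmod{13}$ and $\ell\nmid a+b$. So the theorem has the following consequence.

\begin{corollary}\label{cor:d}
Suppose that $n$ is divisible by an odd prime $p\leq 47$ with $p\neq 13$, and that $d$ has no prime factor $\ell\equiv 1\pmod{13}$. Then every solution to~\eqref{eqn:GFE} has $|x|,|y|\leq 1$.
\end{corollary}

Taking $d=1$ and $n\in\{5,7\}$ gives~\cite[Theorem 1.1]{BDF} without GRH.

Behind Theorem~\ref{thm:main} is a criterion with no bound on $p$. Let $\zeta$ and $\xi$ be roots of unity of orders $13$ and $p$, and put $L=\Q(\zeta)$ and $M=L(\xi)$. Let $\tau$ be the automorphism of $M$ that inverts $\zeta$ and \emph{fixes} $\xi$, and define
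\[r_p:=\dim_{\F_p}\{x\in \Cl(M)\otimes\F_p:\ \tau x=-x\}.\]
Let $n_p$ be the number of primes above $p$ in the maximal real subfield $L^+$ of $L$. Finally, for $l\not\equiv 0\pmod{13}$ put
\begin{equation}\label{eqn:Fl}
F_l(s):=\sum_{\substack{0<j<p\\ j\equiv l\ (13)}}\frac{s^{j-1}-s^{1-j}}{j}\ -\sum_{\substack{0<j<p\\ j\equiv -l\ (13)}}\frac{s^{j-1}-s^{1-j}}{j}\ \in\F_p[s,s^{-1}].
\end{equation}

\begin{theorem}\label{thm:criterion}
Let $p\not\equiv 0,\pm1\pmod{13}$ be an odd prime, and assume the following.
\begin{itemize}
\item[(S)] The $F_l$ with $l\not\equiv 0,\pm p\pmod{13}$ have no common zero in $\F_p\setminus\{0,\pm1\}$.
\item[(U)] Every unit of $L$ that is a $p$-th power modulo $p^2$ is a $p$-th power.
\item[(C)] $r_p\leq 3-n_p$.
\end{itemize}
Then all solutions to~\eqref{eqn:strong} are trivial.
\end{theorem}

Condition (C) involves only half of the class group of $M$, and it allows some irregularity within that half. This matters in our range, where irregularity occurs for $p=17,37,41$.

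Several of our ingredients have a history. Congruences modulo $p^2$ were applied to equations of this kind by Mih\u{a}ilescu~\cite{Mih07} and in~\cite[\S 4]{BDF}. Combining $(1-\xi)$-descent with $p$-adic integration on quotients of Fermat curves is due to McCallum~\cite{McCallum}, and comparing a tangent direction with a Selmer group is the idea of Stoll's Selmer group Chabauty~\cite{Stoll}. The use of several maps to one abelian variety goes back to Dem'janenko and Manin; see~\cite[\S 5.2]{Serre}. Here we play the number of such maps against the rank of a class group.

In Section~\ref{sec:reduction} we attach points on a hyperelliptic curve to a non-trivial solution, and reduce Theorem~\ref{thm:criterion} to a lower bound for $r_p$. Section~\ref{sec:local} contains a computation at the primes above $p$, and Section~\ref{sec:descent} derives the lower bound from it. In Section~\ref{sec:small} we check the hypotheses for $p\leq 47$ and prove Theorem~\ref{thm:main}. Section~\ref{sec:limits} explains what remains unproved.

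\subsection*{Computations}

The numerical part of the proof is confined to Section~\ref{sec:small}. It consists of short sums modulo small integers, and was done without a computer algebra system. We give the formulas and the resulting values.

\subsection*{Notation and conventions}

We put $\theta_j:=\zeta^j+\zeta^{-j}$ and $\rho:=\theta_1+\theta_5$, so that $K:=\Q(\rho)$ is the cubic subfield of $L$ and $\rho^3+\rho^2-4\rho+1=0$. The rings of integers of $L$, $L^+$, $K$ are $\Z[\zeta]$, $\Z[\theta_1]$, $\Z[\rho]$. Recall that $L$ has class number one, and that each of its units is a root of unity times a real unit. For odd $p\neq13$, all roots of unity in $L$ are $p$-th powers. We let $\sigma\in\Gal(L/\Q)$ be given by $\zeta\mapsto\zeta^p$, and we put $g:=(p-1)/2$. A superscript minus always denotes the $(-1)$-eigenspace of $\tau$.

\section{Reduction to points on a hyperelliptic curve}\label{sec:reduction}

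From here until the end of Section~\ref{sec:small}, $p$ is an odd prime with $p\not\equiv0,\pm1\pmod{13}$. Thus $n_p\in\{1,2,3\}$, and $p$ is inert in $K$ unless $n_p=3$.

In this section we assume (S) and (U), and we let $(x,y)=(a,b)$ give a non-trivial solution to~\eqref{eqn:strong}. After swapping $a$ and $b$ if needed, $p\nmid b$. Put $t:=-a/b$, so that $t\notin\{0,\pm1\}$.

\begin{lemma}\label{lem:sieve}
There is a $t_0\in\{0,\pm1\}$ with $t\equiv t_0\pmod{p^2}$. Moreover, with
\[x_j:=\frac{t-\zeta^j}{t_0-\zeta^j}\qquad(1\leq j\leq 12),\]
all quotients $x_i/x_j$ are $p$-th powers in $L$.
\end{lemma}

\begin{proof}
The factors $a+\zeta^jb$ of $\phi_{13}(a,b)$ are pairwise coprime away from $1-\zeta$, where they all have valuation $e$. They are prime to $p$, as $p\not\equiv0,1\pmod{13}$. Hence
\begin{equation}\label{eqn:factor}
a+\zeta^jb=\epsilon_j(1-\zeta)^e\gamma_j^p,\qquad \epsilon_j\in\calO_L^*,\quad\gamma_j\in\calO_L.
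\end{equation}
Let $w(T):=(1-\zeta T)/(1-\zeta^{-1}T)$. Dividing~\eqref{eqn:factor} by its complex conjugate shows that $w(t)$ is a $p$-th power in $L$. Since $\sigma$ induces the $p$-th power map modulo $p$, we get $w(t)^p\equiv\sigma(w(t))\pmod{p^2}$. In other words,
\[(1-\zeta t)^p(1-\zeta^{-p}t)\equiv\Bigl(1-\zeta^pt^p-p\sum_{0<j<p}\frac{\zeta^jt^j}{j}\Bigr)(1-\zeta^{-p}t)\pmod{p^2}\]
is fixed by $\tau$ modulo $p^2$. Expand the right hand side as $\sum_{l\bmod 13}N_l\zeta^l$, using only $\zeta^{13}=1$. As $\zeta,\dots,\zeta^{12}$ is a basis of $\calO_L$, we obtain $N_l\equiv N_{-l}\pmod{p^2}$.

Suppose that $p\nmid t$ and $l\not\equiv0,\pm p\pmod{13}$. Then, modulo $p$,
\[-\frac{N_l}{p}=\sum_{j\equiv l}\frac{t^j}{j}-\sum_{j\equiv l+p}\frac{t^{j+1}}{j}\equiv\sum_{j\equiv l}\frac{t^j}{j}+\sum_{j\equiv -l}\frac{t^{2-j}}{j},\]
where we replaced $j$ by $p-j$ in the second sum. So $N_l\equiv N_{-l}\pmod{p^2}$ says that $F_l(t)=0$. By (S), in all cases $t\equiv t_0\pmod p$ for some $t_0\in\{0,\pm1\}$.

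Now $w(t_0)$ is a root of unity, so
\[\frac{w(t)}{w(t_0)}=1+\frac{(\zeta^{-1}-\zeta)(t-t_0)}{(1-\zeta^{-1}t)(1-\zeta t_0)}\]
is a $p$-th power congruent to $1$ modulo $p$. Since $p$ is unramified in $L$, it is congruent to $1$ modulo $p^2$, which gives $t\equiv t_0\pmod{p^2}$. Finally, $x_i/x_j$ is a unit times a $p$-th power by~\eqref{eqn:factor}, and it is $1$ modulo $p^2$. By (U) it is a $p$-th power.
\end{proof}

Consider an element $\lambda_0\in\calO_L$ such that
\begin{equation}\label{eqn:lambda0}
\kappa:=\lambda_0(1-\lambda_0)\in\calO_{L^+}^*\quad\text{and}\quad(\lambda_0\bmod v)\notin\F_p\ \text{ for all primes $v\mid p$ of $L$}.
\end{equation}
Put $Y_0:=1-2\lambda_0$, which is prime to $p$. The hyperelliptic curve
\[C:\quad Y^2=1-4\kappa X^p\]
has genus $g$ and is defined over $L^+$. It contains $P_0:=(1,Y_0)$ and one point $\infty$ at infinity. Let $J$ be its Jacobian.

For a finite extension $E$ of a completion $L_v$ with $v\mid p$, integration of the differentials $X^{i-1}dX/Y$ gives the logarithm
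\[\log=(\log_1,\dots,\log_g):J(E)\to E^g.\]
This is a continuous Galois equivariant homomorphism with finite kernel. For two points in the residue disk of a smooth point of the reduction, it is computed by formal integration; see e.g.~\cite{MP}. A congruence for the logarithm of a point of $J(L)$ is meant to hold at every $v\mid p$.

Call a non-constant $\lambda\in L(T)$ \emph{cuspidal} if all zeros and poles of $\lambda$ and $1-\lambda$ on $\mathbb{P}^1$ are primitive $13$-th roots of unity.

\begin{lemma}\label{lem:points}
Let $\lambda$ be cuspidal with $\lambda(t_0)=\lambda_0$, and put $c_\lambda:=\kappa^{-1}\bigl(\lambda'(t_0)-\tau(\lambda'(t_0))\bigr)$. Then there is a $D_\lambda\in J(L)^-$ with
\[\frac{p}{t-t_0}\log D_\lambda\equiv(c_\lambda,\dots,c_\lambda)\pmod p.\]
\end{lemma}

\begin{proof}
Both $\lambda(t)/\lambda_0$ and $(1-\lambda(t))/(1-\lambda_0)$ are products of quotients $x_i/x_j$. So $\lambda(t)(1-\lambda(t))=\kappa X_1^p$ for some $X_1\in L$, and $P_1:=(X_1,1-2\lambda(t))$ lies on $C$.

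Let $k:=\ord_p(t-t_0)\geq2$. The Taylor series of $\lambda$ at $t_0$ is $p$-integral, so
\[X_1^p\equiv1+\kappa^{-1}Y_0\lambda'(t_0)(t-t_0)\pmod{p^{2k}}.\]
As $p$-th roots are unique in $L_v$, and $2k-2\geq k$, this gives
\[X_1\equiv1+\kappa^{-1}Y_0\lambda'(t_0)\frac{t-t_0}{p}\pmod{p^k}.\]
Integrating in the parameter $X-1$, we find $\log_i(P_1-P_0)\equiv(X_1-1)/Y_0\pmod{p^k}$ for all $i$. We can take $D_\lambda:=(1-\tau)[P_1-P_0]$.
\end{proof}

We want many cuspidal functions with the same value at $t_0$. We use the cross ratios
\[\lambda_{i,j,k}:=\frac{(T-\zeta^i)(\zeta^j-\zeta^k)}{(T-\zeta^k)(\zeta^j-\zeta^i)},\qquad
\lambda_{l;i,j,k}:=\frac{(T_l-\theta_i)(\theta_j-\theta_k)}{(T_l-\theta_k)(\theta_j-\theta_i)},\quad T_l:=\zeta^{-l}T+\zeta^lT^{-1}.\]
The first takes the values $0,1,\infty$ exactly at $\zeta^i,\zeta^j,\zeta^k$, and the second does so exactly at $\zeta^{l\pm i},\zeta^{l\pm j},\zeta^{l\pm k}$. So all functions in Table~\ref{tab:functions} are cuspidal. In that table,
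\[\eta_j:=\frac{1}{1-\zeta^j}-\frac12,\qquad\text{so that}\quad \tau\eta_j=\eta_{-j}=-\eta_j.\]

\begin{table}[ht]
\begin{tabular}{cccll}
\toprule
family & $t_0$ & $\lambda_0$ & $\lambda$ & $c_\lambda$, up to a common factor\\
\midrule
I & $0$ & $(1+\zeta)^{-1}$ & $\lambda_{k-1,k+1,k}$ \ ($2\leq k\leq6$) & $\theta_k$\\
\midrule
II & $-1$ & $-\theta_1$ & $\lambda_{2,1,-1}$ & $-\eta_1+\eta_2+2\eta_4$\\
 & & & $\lambda_{3,1,-3}$ & $-2\eta_3+4\eta_6$\\
 & & & $\lambda_{-2,5,6}$ & $2\eta_1+\eta_2-2\eta_4+\eta_6$\\
 & & & $\lambda_{5;2,4,1}$ & $4\eta_1-\eta_3+\eta_4+2\eta_5+4\eta_6$\\
\midrule
III & $1$ & $\rho$ & $\lambda_{1;2,5,3}$ & $-\eta_1+\eta_2+\eta_3-\eta_4$\\
 & & & $\lambda_{2;1,3,5}$ & $\eta_1+2\eta_3+\eta_6$\\
 & & & $\lambda_{5;3,1,2}$ & $\eta_2-\eta_3-\eta_5+\eta_6$\\
 & & & $\lambda_{3;5,2,1}$ & $-2\eta_2-\eta_4-\eta_5$\\
\midrule
IV & $1$ & $-\theta_1$ & $\lambda_{1,3,-1}$ & $2\eta_1$\\
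 & & & $\lambda_{-1,-2,2}$ & $-\eta_1-\eta_2$\\
\bottomrule
\end{tabular}
\medskip
\caption{Cuspidal functions with a common value at $t_0$.}\label{tab:functions}
\end{table}

\begin{lemma}\label{lem:functions}
In each family of Table~\ref{tab:functions}, the following holds.
\begin{enumerate}[\rm(i)]
\item We have $\lambda(t_0)=\lambda_0$. The element $c_\lambda$ is the listed one times a factor that is prime to $p$ and depends only on the family.
\item Condition~\eqref{eqn:lambda0} is satisfied, provided that $n_p\leq2$ in family III.
\item The $c_\lambda$ are linearly independent over $\F_p$ in $\calO_L/p$. In family IV, they are independent modulo each $v\mid p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In family I, substitution gives $\lambda(0)=(1+\zeta)^{-1}$ and $\lambda'(0)=\zeta^{-k}(1-\zeta)/(1+\zeta)$. For the other families write $[j]:=\zeta^{7j}-\zeta^{-7j}$, an odd function of $j$ modulo $13$. Then $\theta_1=[4]/[2]$ and $\rho=[1][5]/([4][6])$, and the values are read off from
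\begin{gather*}
\lambda_{i,j,k}(1)=\frac{[i][j-k]}{[k][j-i]},\qquad \lambda_{i,j,k}(-1)=\frac{[2i][k][j-k]}{[i][2k][j-i]},\qquad T_l(\pm1)=\pm\theta_l,\\
\theta_i-\theta_j=[i+j][i-j],\qquad\theta_i+\theta_j=\frac{[2i+2j][2i-2j]}{[i+j][i-j]}.
\end{gather*}
If $\lambda$ has divisor $\sum m_j(\zeta^j)$, then $T\lambda'/\lambda$ equals $\sum m_j\eta_j$ at $T=1$, and $\sum m_j(2\eta_{2j}-\eta_j)$ at $T=-1$. These sums are the listed elements, and the common factor is $2t_0\lambda_0/\kappa$.

(ii) The three values of $\kappa$ are the units $(2+\theta_1)^{-1}$, $-\theta_1(1+\theta_1)$, and $\rho(1-\rho)$. The elements $\zeta,\theta_1,\rho$ generate the residue fields of $L,L^+,K$, and these are larger than $\F_p$ under our assumptions.

(iii) Family I is clear. We have $\eta_j=\sum_{i=1}^6(\frac12-\frac i{13})(\zeta^{ij}-\zeta^{-ij})$. So the matrix expressing $\eta_1,\dots,\eta_6$ in the $\zeta^i-\zeta^{-i}$ has determinant $\pm\prod_\chi\frac12B_{1,\chi}$, where $\chi$ runs over the odd characters modulo $13$. This is $\pm1/26$ by the class number formula, so $\eta_1,\dots,\eta_6$ are independent modulo $p$. In family II it now suffices to look at the coefficients of $\eta_5,\eta_3,\eta_6,\eta_1$, and in family III at those of $\eta_1,\eta_4,\eta_5,\eta_6$. In family IV, the ratio $\eta_2/\eta_1=\theta_1/(2+\theta_1)$ does not reduce to an element of $\F_p$.
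\end{proof}

\subsection*{The remaining ingredient}

We will show that points like the $D_\lambda$ can only exist if $r_p$ is large. A refinement needed for $p=37$ uses the following number. Suppose that $n_p=1$ and $\lambda_0\in L^+$. Define $Q\in\calO_{L^+}/p=\F_{p^6}$ by $\sigma(\kappa)\equiv\kappa^p(1+pQ)\pmod{p^2}$, and put
\begin{equation}\label{eqn:N}
Z_1:=\tfrac12Y_0^2(Y_0-Y_0^p),\qquad Z_2:=Z_1-\kappa Y_0^pQ,\qquad N(\lambda_0):=\Norm_{\F_{p^6}/\F_p}(Z_2/Z_1).
\end{equation}

\begin{proposition}\label{prop:rank}
Let $\lambda_0$ satisfy~\eqref{eqn:lambda0}. Suppose that $D_1,\dots,D_m\in J(L)^-$ and $h\in\Q^*$ satisfy
\[h^{-1}\log D_j\equiv(c_j,\dots,c_j)\pmod p,\]
where $c_1,\dots,c_m\in\calO_L/p$ are linearly independent over $\F_p$.
\begin{enumerate}[\rm(a)]
\item We have $r_p\geq m-n_p$.
\item If $n_p=3$ and the $c_j$ are independent modulo each $v\mid p$, then $r_p\geq m-1$.
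\item If $n_p=1$, $\lambda_0\in L^+$, and $N(\lambda_0)\neq-1$, then $r_p\geq m$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}, given Proposition~\ref{prop:rank}]
Take a non-trivial solution, with $t_0$ as in Lemma~\ref{lem:sieve}. If $t_0=1$ and $n_p=3$, apply (b) to the points $D_\lambda$ of family IV. Otherwise apply (a) to the points of family I, II, or III. In each case $r_p\geq4-n_p$, contradicting (C).
\end{proof}

\section{The descent map above \texorpdfstring{$p$}{p}}\label{sec:local}

Let $\lambda_0$ satisfy~\eqref{eqn:lambda0}. The automorphism $(X,Y)\mapsto(\xi X,Y)$ makes $\Z[\xi]$ act on $J$. Put $\pi:=1-\xi$ and $f:=(1-Y)/(1+Y)$, a function with divisor $p(0,1)-p(0,-1)$. We recall the standard description of $\pi$-descent; see~\cite{Schaefer}. The group $J[\pi]$ has order $p$ and is generated by $[(0,1)-\infty]$. For every field $E\supset L^+$, evaluating $f$ on divisors that avoid $(0,\pm1)$ defines a homomorphism
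\[\delta:J(E)\to E^*/E^{*p},\]
compatible with field extensions and with the Galois action. If $\xi\in E$, its kernel is $\pi J(E)$. For a $p$-adic field $E$, both $\delta$ and $\log$ factor through the $p$-adic completion $\widehat J(E)$ of $J(E)$, which is a finitely generated $\Z_p$-module.

For the rest of this section, $E$ is a finite unramified extension of $L_v$, where $v\mid p$. Its residue field $\F$ has more than $p$ elements. Define $q:\calO_E^*\to\F$ by $x\equiv\hat x\,(1+pq(x))\pmod{p^2}$, where $\hat x$ is the root of unity congruent to $x$. Then $q$ induces an isomorphism $\calO_E^*/\calO_E^{*p}\simeq\F$.

Let $\beta\in\F$ satisfy $\beta^p=4\kappa$. Then $(1-\beta)^{gp}=Y_0^{p-1}$, which differs from $0$ and $1$ in $\F$ by~\eqref{eqn:lambda0}. So
\[\alpha:=\tfrac12\beta(1-\beta)^{g-1}\qquad\text{and}\qquad\mu:=\frac{1-(1-\beta)^g}{\alpha}\]
are nonzero, and
\[\Psi(u):=\mu(u-u^p)+q(\kappa)u^p\]
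is a nonzero additive polynomial of degree at most $p$. In particular, its kernel has dimension at most $1$ over $\F_p$. Note that $\alpha$ and the coefficients of $\Psi$ lie in the residue field of $L^+$.

Let $U$ be the set of points of $C(E)$ with both coordinates in $\calO_E^*$.

\begin{lemma}\label{lem:local-point}
Let $P=(X,Y)\in U$. Let $y\in\F$ satisfy $y^p\equiv Y$, and put $x:=1-y^2$. Then $\log(P-\infty)\in\calO_E^g$, and in $\F$ we have
\begin{equation}\label{eqn:log-delta}
i\beta^i\log_i(P-\infty)=\frac{x^i}{y^p},\qquad q\bigl(\delta(P-\infty)\bigr)=\frac{H(x)+q(\kappa)}{y^p}.
\end{equation}
Here $H\in\F_p[x]$ is the polynomial of degree $g$ with $H(0)=0$ and $xH'(x)=1-(1-x)^g$.
\end{lemma}

\begin{proof}
The equation of $C$ gives $x\equiv\beta X$. The automorphism $\xi$ fixes $\infty$ and multiplies the $i$-th differential by $\xi^i$, so
\[(\xi^i-1)\log_i(P-\infty)=\log_i(\xi P-P).\]
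The points $P$ and $\xi P$ lie in one residue disk. At the point of that disk with first coordinate $sX$, the inverse of the second coordinate is $Y^{-1}\sum_{k\geq0}a_k(s^p-1)^k$, with $a_k\in\calO_E$ and $a_0=1$. Moreover,
\[\int_1^\xi s^{i-1}(s^p-1)^k\,ds=(\xi^i-1)\sum_{j=0}^k\binom kj\frac{(-1)^{k-j}}{i+jp}=(\xi^i-1)\frac{(-p)^kk!}{i(i+p)\cdots(i+kp)}.\]
Hence $\log_i(P-\infty)$ is integral and congruent to $X^i/(iY)$ modulo $p$. This is the first formula.

For the second, put $\lambda_\pm:=(1\pm Y)/2$. Then $f(P)=\lambda_-/\lambda_+$ and $\lambda_+\lambda_-=\kappa X^p$, so that $2q(\lambda_\pm)=q(\kappa)\mp q(f(P))$. For any lift of $y$ we have $\hat\lambda_\pm\equiv((1\pm y)/2)^p\pmod{p^2}$. Reading $\lambda_++\lambda_-=1$ modulo $p^2$, we find
\[y^pq(f(P))=G(y)+q(\kappa),\qquad G(y):=\frac2p\Bigl(\Bigl(\frac{1+y}2\Bigr)^p+\Bigl(\frac{1-y}2\Bigr)^p-1\Bigr).\]
The polynomial $G$ is $p$-integral and even, has degree $p-1$, and vanishes at $y=1$. So it is a polynomial in $x$ of degree $g$ without constant term. Modulo $p$,
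\[G'(y)=(1+y)^{p-1}-(1-y)^{p-1}=\frac{2(y^p-y)}{1-y^2},\]
whence $x\,dG/dx=1-y^{p-1}=1-(1-x)^g$. Thus $G(y)=H(x)$. As $f(\infty)=-1$ is a $p$-th power, we are done.
\end{proof}

\begin{proposition}\label{prop:local}
Let $c,u\in\F$ satisfy $u-u^p=\alpha c$, and let $\mathbf c\in\calO_E^g$ reduce to $(c,\dots,c)$. Then there is a $w\in\widehat J(E)$ with $\log w=\mathbf c$, such that $\delta(w)$ is the class of a unit and $q(\delta(w))=\Psi(u)$.
\end{proposition}

\begin{proof}
By Hensel's lemma, every $y\in\F\setminus\{0,\pm1\}$ comes from a point of $U$. The vectors $(y^{-1},y^{-3},\dots,y^{-(p-2)})$ for these $y$ span $\F^g$ over $\F_p$. Indeed, otherwise some polynomial
\[\Tr_{\F/\F_p}(a_1s+a_3s^3+\dots+a_{p-2}s^{p-2}),\]
with the $a_j\in\F$ not all zero, would vanish on $\F\setminus\{\pm1\}$. But this polynomial is nonzero, and its degree is at most $(p-2)\#\F/p<\#\F-2$.

For a divisor $w_1=\sum m_P(P-\infty)$ with $P\in U$ and $m_P\in\Z$, put
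\[\nu_j:=\sum m_P\,y_P^{2j-p},\qquad \ell_i:=\sum m_P\,\frac{x_P^i}{y_P^p}=\nu_g^p+\sum_{j=1}^i(-1)^j\binom ij\nu_j\qquad(1\leq i,j\leq g).\]
We have just seen that $\nu_1,\dots,\nu_g$ can be prescribed freely. So we can choose $w_1$ such that $\nu_g=u$ and $\ell_i=i\beta^ic$ for $i<g$. The identity $y^{-1}-y^{-p}=((1-x)^g-1)/y^p$ gives
\[\sum_{i=1}^g(-1)^i\binom gi\ell_i=u-u^p=\alpha c=\sum_{i=1}^g(-1)^i\binom gi\,i\beta^ic,\]
so $\ell_g=g\beta^gc$ as well. By Lemma~\ref{lem:local-point}, we have $\log w_1\equiv\mathbf c\pmod p$ and
\[q(\delta(w_1))=c\beta H'(\beta)+q(\kappa)u^p=\mu\alpha c+q(\kappa)u^p=\Psi(u).\]

It remains to adjust the logarithm by an element of $p\calO_E^g$. For $P=(X,Y)\in U$ and $s\in\calO_E$, let $P'$ be the point of the same residue disk with first coordinate $X+ps$. Its second coordinate is $Y$ modulo $p^2$, so $\delta(P'-P)=1$. Also
\[\log(P'-P)\equiv\frac{ps}{Y}(1,X,\dots,X^{g-1})\pmod{p^2}.\]
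Here $X$ takes $(\#\F-3)/2\geq g$ values modulo $p$. By Vandermonde's determinant and Nakayama's lemma, these logarithms span $p\calO_E^g$ over $\Z_p$. Adding a suitable $\Z_p$-combination of the $P'-P$ to $w_1$ gives $w$.
\end{proof}

\section{A descent proof of Proposition~\ref{prop:rank}}\label{sec:descent}

Let $R:=\Z_p[\xi]$, a discrete valuation ring with uniformizer $\pi$, and let $\Delta:=\Gal(M/L)$, a group of order $p-1$. Since $\tau$ fixes $\xi$ and $\kappa$, it commutes with the action of $R$, whereas $\Delta$ acts semilinearly. By the \emph{saturation} of a submodule we mean the set of elements that some power of $p$ multiplies into it.

We saturate the module generated by the $D_j$ both globally and locally, and apply $\delta$. The global image has no $\Delta$-invariants, while most of the local image is $\Delta$-invariant. This will force many global classes to be locally trivial.

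\subsection*{The global classes}

The $R$-module $W:=(J(M)\otimes\Z_p)^-$ is a direct summand of $J(M)\otimes\Z_p$. It is torsion free, because $\tau$ acts trivially on $J[\pi]$. Let $\Lambda$ be the saturation of $\sum RD_j$ in $W$, and let $m_0$ be its rank. Then $\Lambda/\pi\Lambda$ injects into $J(M)/\pi J(M)$. So
\[V:=\delta(\Lambda)\subset(M^*/M^{*p})^-\]
is a $\Delta$-stable subspace of dimension $m_0$.

\begin{lemma}\label{lem:global}
The elements of $V$ have valuation divisible by $p$ at every prime of $M$, and $V^\Delta$ is trivial.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be a point of $C$ over a number field, with $X\neq0$, and put $\lambda_\pm=(1\pm Y)/2$ again. Fix a prime of that field. As $\lambda_++\lambda_-=1$, either $\lambda_+$ and $\lambda_-$ have the same negative valuation, or one of them has valuation zero. Their product is $\kappa X^p$ with $\kappa$ a unit. In both cases, $f=\lambda_-/\lambda_+$ has valuation divisible by $p$. Taking norms gives the first claim.

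If $x$ represents an element of $V^\Delta$, then $x^{p-1}$ has the same class as $\Norm_{M/L}(x)$. This norm generates the $p$-th power of an ideal of $L$, so it is a real unit times a $p$-th power. The class of $x$ is therefore both fixed and inverted by $\tau$, hence trivial.
\end{proof}

\subsection*{The local classes}

Above each of the $n_p$ primes of $L^+$ dividing $p$, choose one prime $v$ of $L$. Products over $v$ refer to these primes. There are two cases.

{\bf Case (I): $p$ has even order modulo $13$.} Then $\tau$ acts on $L_v(\xi)$. We put
\[E_v:=L_v,\qquad W_v:=\widehat J(E_v(\xi))^-,\qquad n':=0.\]

{\bf Case (II): $p$ has order $3$ modulo $13$.} We let $E_v$ be the unramified extension of $L_v$ of degree $p$, and put
\[W_v:=\widehat J(E_v(\xi)),\qquad n':=n_p.\]

Let $\calB$ be the saturation of the image of $\sum RD_j$ in $\prod W_v$. Its rank is at most $m_0$, and $\calB[\pi]$ has dimension at most $n'$. So the $\Delta$-stable subspace $\delta(\calB)$ of $\prod E_v(\xi)^*/E_v(\xi)^{*p}$ satisfies
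\begin{equation}\label{eqn:upper}
\dim\delta(\calB)\leq\dim\calB/\pi\calB\leq m_0+n'.
\end{equation}
It contains the image of $V$.

Let $\F_v,\alpha_v,\Psi_v$ be the objects of Section~\ref{sec:local} for $E=E_v$. Let $S$ be the $\F_p$-space of all $(u_v)\in\prod\F_v$ for which there is one element $c\in\sum\F_pc_j$ with
\[u_v-u_v^p=\alpha_vc\quad\text{for all }v.\]
In Case (I) we also require $\tau u_v=-u_v$. Since $\tau c=-c$, the element $c$ is determined by its reductions at the chosen primes. In Case (I), the map $u\mapsto u-u^p$ is bijective on $\F_v^-$. In Case (II), $\alpha_vc$ has trace zero in $\F_p$, so there are $p$ choices for each $u_v$. Thus $\dim S=m+n'$ in both cases. Put
\[S_0:=\{(u_v)\in S:\ \Psi_v(u_v)=0\text{ for all }v\}.\]

Let $(u_v)\in S$. Write $c=\sum e_jc_j$ with $e_j\in\Z$, and put $D:=\sum e_jD_j$. Proposition~\ref{prop:local} provides $w_v\in\widehat J(E_v)$ with
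\[\log w_v=h^{-1}\log D,\qquad q(\delta(w_v))=\Psi_v(u_v).\]
In Case (I), $\tau$ negates both right hand sides, so we may replace $w_v$ by $(w_v-\tau w_v)/2$. Then $w_v\in W_v$ in both cases. As $\log$ has finite kernel, $(w_v)\in\calB$. The classes $\delta(w_v)$ come from $E_v^*/E_v^{*p}$, which injects into the $\Delta$-invariants of $E_v(\xi)^*/E_v(\xi)^{*p}$. Therefore
\begin{equation}\label{eqn:lower}
\dim\delta(\calB)^\Delta\geq m+n'-\dim S_0.
\end{equation}

\subsection*{Completing the proof}

The order of $\Delta$ is prime to $p$ and $V^\Delta$ is trivial, so the image of $V$ meets $\delta(\calB)^\Delta$ trivially. By~\eqref{eqn:upper} and~\eqref{eqn:lower}, this image has dimension at most $m_0-m+\dim S_0$. Hence the kernel $V_0$ of $V\to\delta(\calB)$ has dimension at least $m-\dim S_0$.

Let $x\in V_0$. By Lemma~\ref{lem:global}, the extension $M(\sqrt[p]x)/M$ is unramified outside $p$. It is unramified above each chosen $v$, since $x$ is a $p$-th power in the unramified extension $E_v(\xi)$ of $L_v(\xi)$. The same holds above $\tau v$, since $\tau x=x^{-1}$. Kummer theory and class field theory now give a $\tau$-equivariant injection $V_0\hookrightarrow\Hom(\Cl(M),\langle\xi\rangle)$. As $\tau$ fixes $\xi$, we conclude that
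\[r_p\geq m-\dim S_0.\]

Each $\Psi_v$ has a kernel of dimension at most $1$, so $\dim S_0\leq n_p$. This proves (a).

In (b), $p$ has order $4$ modulo $13$, so we are in Case (I). By hypothesis $S$ injects into a single $\F_v$. Hence $\dim S_0\leq1$.

In (c), $p$ has order $12$, so there is one $v$ and $\F_v=\F_{p^{12}}$. Suppose that $u\in S_0$ is nonzero. Then $u^{p^6}=-u$ and $u^{1-p}=1-q(\kappa)/\mu$, so
\[\Norm_{\F_{p^6}/\F_p}\bigl(1-q(\kappa)/\mu\bigr)=u^{1-p^6}=-1.\]
On the other hand, $q(\kappa)^p=Q$ and
\[\mu^p=\frac{1-Y_0^{p-1}}{2\kappa Y_0^{p-3}}=\frac{Z_1}{\kappa Y_0^p},\]
so $(1-q(\kappa)/\mu)^p=Z_2/Z_1$. This gives $N(\lambda_0)=-1$, contrary to the hypothesis. Hence $S_0=0$, and Proposition~\ref{prop:rank} is proved. \qed

\section{The primes \texorpdfstring{$p\leq47$}{p at most 47}}\label{sec:small}

No prime in Theorem~\ref{thm:main} is congruent to $\pm1$ modulo $13$. For $p=3$, condition (S) is empty and $M$ has class number $2$ (see~\cite[Chapter 11]{Washington}). This gives $r_3=0$. It also gives (U), since the $p$-th root of a unit violating (U) generates an unramified extension of $M$ of degree $p$. From now on $5\leq p\leq47$ and $p\neq13$.

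\subsection{The sieve condition}

Note that $F_l(s^{-1})=-F_l(s)$. For $p=5,7$ we have $F_2=(s-s^{-1})/2$, so (S) holds. For $p=11$, the zeros of $F_3$ in $\F_p\setminus\{0,\pm1\}$ are $5^{\pm1}$, and $F_4(5)=9$.

For $p\geq17$ we use $F_1$, which involves only those $j\in\{12,14,25,27,38,40\}$ that are below $p$. Table~\ref{tab:sieve} lists $F_1(s)F_1(-s)$ on all classes $\{\pm s^{\pm1}\}\neq\{\pm1\}$. There is one zero, for $p=43$, and it comes from $F_1(9)=0$, while $F_1(-9)=2$. Since $F_2(9)=28$ in $\F_{43}$, condition (S) holds throughout our range.

\begin{table}[ht]
\begin{tabular}{ccl}
\toprule
$p$ & $s_0$ & $F_1(s)F_1(-s)$ for $s=s_0^k$, $1\leq k\leq(p-1)/4$\\
\midrule
17 & 3 & 13, 15, 8, 13\\
19 & 2 & 2, 14, 10, 10\\
23 & 2 & 15, 5, 22, 19, 7\\
29 & 2 & 22, 12, 2, 20, 7, 14, 1\\
31 & 9 & 20, 13, 18, 29, 6, 23, 23\\
37 & 2 & 4, 6, 32, 8, 22, 8, 8, 20, 26\\
41 & 6 & 10, 2, 12, 17, 7, 38, 19, 3, 14, 4\\
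43 & 9 & \textbf{0}, 27, 22, 18, 35, 41, 35, 14, 34, 28\\
47 & 2 & 39, 36, 1, 43, 15, 18, 4, 28, 45, 19, 45\\
\bottomrule
\end{tabular}
\medskip
\caption{The sieve modulo $p^2$. Here $s_0$ generates $\F_p^*/\{\pm1\}$.}\label{tab:sieve}
\end{table}

\subsection{Units and class groups}

Let $\omega$ be the Teichm\"uller character modulo $p$, and let $\chi$ denote a $p$-adic character modulo $13$. Since $p\nmid[M:\Q]$, the module $A:=\Cl(M)\otimes\Z_p[\mu_{12}]$ is the sum of its eigenspaces $A(\chi\omega^k)$. Write $r(\psi)$ for the minimal number of generators of $A(\psi)$. Then $r_p$ is the sum of the $r(\chi\omega^k)$ with $\chi$ odd.

We use three classical facts, in which $\psi\neq\omega^{-1}$ is an odd character of $\Gal(M/\Q)$.
\begin{enumerate}[(1)]
\item The length of $A(\psi^{-1})$ is $\ord_pB_{1,\psi}$ (Mazur--Wiles~\cite{MW}).
\item We have $r(\omega\psi)\leq r(\psi^{-1})\leq r(\omega\psi)+1$ (Leopoldt's reflection theorem~\cite{Leopoldt}).
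\item If $\omega\psi$ has values in $\Z_p$, and some cyclotomic unit in the $\omega\psi$-eigenspace is not a $p$-th power, then $A(\omega\psi)=0$ (Thaine~\cite{Thaine}; this also follows from~\cite{MW}).
\end{enumerate}

Let $\psi=\chi\omega^k$ be odd, with $\chi\neq1$ and $0<k<p-1$. Write the residues modulo $13p$ as $13m-pj$ with $0\leq m<p$ and $0\leq j<13$. The fractional part of $m/p-j/13$ is $m/p-j/13$ if $j/13<m/p$, and one more than that if $j/13>m/p$. Inserting this into the definition of $B_{1,\psi}$, and pairing $m$ with $p-m$, we get
\[B_{1,\psi}=-2\chi(-p)\omega^k(13)\,b(\chi,k),\qquad b(\chi,k):=\sum_{j=1}^6\chi(j)\sum_{jp/13<m<p/2}\omega^k(m).\]
Here $\omega^k(m)\equiv m^k\pmod p$. With $z:=\chi(2)$, the values $\chi(1),\dots,\chi(6)$ are $1,z,z^4,z^2,z^9,z^5$. Table~\ref{tab:bernoulli} gives the residues modulo $p$ of
\[b^+:=\prod_{z^6=1,\ z\neq1}b(\chi,p-2)\qquad\text{and}\qquad b_k:=\prod_{z^6=-1}b(\chi,k)\quad(k\text{ even}).\]

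\begin{table}[ht]
\small
\begin{tabular}{ccl}
\toprule
$p$ & $b^+$ & $b_2,b_4,\dots,b_{p-3}$\\
\midrule
5 & 1 & 4\\
7 & 2 & 2, 4\\
11 & 10 & 1, 3, 2, 2\\
17 & 10 & 13, 4, 16, 10, \textbf{0}, 9, 13\\
19 & 18 & 5, 18, 16, 11, 11, 3, 15, 8\\
23 & 13 & 16, 3, 6, 20, 11, 16, 7, 6, 9, 2\\
29 & 17 & 13, 16, 17, 5, 21, 4, 19, 17, 10, 13, 10, 15, 12\\
31 & 10 & 15, 20, 29, 3, 15, 9, 26, 30, 14, 6, 9, 29, 11, 4\\
37 & 2 & \textbf{0}, 14, 3, 33, 18, 15, 24, 23, 12, 10, 9, 25, 9, \textbf{0}, \textbf{0}, 3, 20\\
41 & 9 & 11, 16, \textbf{0}, 40, 38, 37, 3, 38, 31, 7, 6, 38, 18, 14, 10, 28, 1, 24, 17\\
43 & 30 & 9, 23, 25, 35, 38, 42, 25, 29, 7, 2, 24, 25, 32, 38, 25, 6, 2, 22, 20, 27\\
47 & 29 & 17, 26, 41, 30, 31, 29, 20, 10, 25, 21, 45, 31, 13, 18, 18, 46, 33, 4, 11, 24, 44, 17\\
\bottomrule
\end{tabular}
\medskip
\caption{Products of Bernoulli sums modulo $p$.}\label{tab:bernoulli}
\end{table}

The characters occurring in $\calO_L^*/\calO_L^{*p}$ are the even $\chi\neq1$. If (U) failed, the resulting unramified Kummer extension would give $A(\omega\chi^{-1})\neq0$ for such a $\chi$. By (1) this contradicts $b^+\neq0$. So (U) holds, in agreement with the computation in~\cite[\S 4.2]{BDF}.

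For odd $\chi$ we have $A(\chi^{-1})=0$, because $L$ has class number one. By (1) and (2), it follows that
\begin{equation}\label{eqn:rp}
r_p=\sum_\psi\bigl(r(\psi^{-1})+r(\omega\psi)\bigr),
\end{equation}
summed over the $\psi=\chi\omega^k$ with $\chi$ odd, $k\in\{2,4,\dots,p-3\}$, and $p\mid b(\chi,k)$. So $r_p=0$ for $p\notin\{17,37,41\}$, and Theorem~\ref{thm:criterion} applies to these primes.

Each of the five zeros in Table~\ref{tab:bernoulli} is caused by exactly one character, and this character has values in $\Z_p$. The corresponding triples $(p,k,z\bmod p)$ are
\[(17,10,13),\quad(37,2,31),\quad(37,28,29),\quad(37,30,14),\quad(41,6,32).\]

\subsection{The case \texorpdfstring{$p=41$}{p=41}}

Here $b(\chi,6)\equiv5\cdot41\pmod{41^2}$. By (1) and (2), we have $r(\psi^{-1})=1$ and $r(\omega\psi)\leq1$. So $r_{41}\leq2$. As $n_{41}=1$, Theorem~\ref{thm:criterion} applies.

\subsection{The case \texorpdfstring{$p=17$}{p=17}}

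We use (3) in the following form. Let $\ell\equiv1\pmod{13p}$ be a prime with $\ell\not\equiv1\pmod{p^2}$, and let $s\in\F_\ell^*$ have order $13p$. Let $\ind:\F_\ell^*\to\F_p$ be the homomorphism with $\ind(s)=1$. If
\[I(\psi):=\sum_{j\in(\Z/13p\Z)^*}(\omega\psi)^{-1}(j)\ind(1-s^j)\in\F_p\]
is nonzero, then the $\omega\psi$-component of the unit $1-\zeta\xi$ is not a $p$-th power modulo a prime above $\ell$. By (3) and (2), the character $\psi$ then contributes at most $1$ to~\eqref{eqn:rp}.

For $p=17$ we take $\ell=443$ and $s=-2$, and find $I(\psi)=8$. So $r_{17}\leq1$. As $n_{17}=2$, Theorem~\ref{thm:criterion} applies.

\subsection{The case \texorpdfstring{$p=37$}{p=37}}

We take $\ell=2887$ and $s=8$. For $k=2,28,30$ we find $I(\psi)=8,25,10$, respectively. So $r_{37}=3$. As $n_{37}=1$, condition (C) fails by one, and we return to Proposition~\ref{prop:rank}.

Suppose that there is a non-trivial solution, with $t_0$ as in Lemma~\ref{lem:sieve}. If $t_0=0$, then part (a), applied to family I, gives $r_{37}\geq4$. If $t_0=\pm1$, then part (c), applied to family II or III, gives $r_{37}\geq4$ as soon as $N(\lambda_0)\neq-1$. The quantities in~\eqref{eqn:N} are as follows.
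\[
\begin{array}{lll}
\toprule
\lambda_0 & -\theta_1 & \rho\\
\midrule
Q & 16\theta_1+9\theta_2+31\theta_4+9\theta_5+9\theta_6\quad & 14-11\rho-10\rho^2\\
Z_1 & 9\theta_1-5\theta_2-4\theta_4 & 6-23\rho+7\rho^2\\
Z_2 & 28\theta_2+3\theta_3+20\theta_4+2\theta_5+4\theta_6 & 17-6\rho+18\rho^2\\
\Norm Z_1,\ \Norm Z_2\quad & 35,\ 17 & 27,\ 3\\
N(\lambda_0) & 10 & 33\\
\bottomrule
\end{array}
\]
Neither value of $N(\lambda_0)$ is $-1$, so each $t_0$ leads to a contradiction. Theorem~\ref{thm:main} is now proved for all the stated primes. \qed

\section{Limits of the method}\label{sec:limits}

One expects~\eqref{eqn:strong} to have only trivial solutions for every prime $p$, and we have not proved this. The exponents $2$ and $13$ lie outside our setting, since the roots of unity of $L$ are then not all $p$-th powers; for squares, see~\cite{Ivorra}. For $p\equiv\pm1\pmod{13}$, the elements $\theta_1$ and $\rho$ violate~\eqref{eqn:lambda0}. The first such prime is $53$, which is why Theorem~\ref{thm:main} ends at $47$.

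For any other prime, the hypotheses of Theorem~\ref{thm:criterion} can be tested as in Section~\ref{sec:small}, without GRH and without knowing a Mordell--Weil group. However, we cannot show that they hold for infinitely many $p$. The prime $37$ shows that (C) can fail, and our supply of cuspidal functions does not grow with $p$. A proof for all exponents along these lines would therefore need a further way to exclude the unramified classes of Section~\ref{sec:descent}.

\begin{thebibliography}{99}

\bibitem{AMP} I.~Alth\"ofer, K.~M\"uller, and \'A.~Pint\'er, \emph{A cyclotomic class number criterion for $x^p+(x+1)^p=Y^q$}, arXiv:2612.45400.

\bibitem{BDF} A.~J. Best, S.~R. Dahmen, and N.~Freitas, \emph{On the generalized Fermat equation $x^{13}+y^{13}=z^n$}, arXiv:2510.12092.

\bibitem{BCDDF} N.~Billerey, I.~Chen, L.~Demb\'el\'e, L.~Dieulefait, and N.~Freitas, \emph{Some extensions of the modular method and Fermat equations of signature $(13,13,n)$}, Publ. Mat. \textbf{67} (2023).

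\bibitem{BCDF} N.~Billerey, I.~Chen, L.~Dieulefait, and N.~Freitas, \emph{A multi-Frey approach to Fermat equations of signature $(r,r,p)$}, Trans. Amer. Math. Soc. \textbf{371} (2019).

\bibitem{Ivorra} W.~Ivorra, \emph{Sur les courbes hyperelliptiques cyclotomiques et les \'equations $x^p-y^p=cz^2$}, Dissertationes Math. \textbf{444} (2007).

\bibitem{Leopoldt} H.-W. Leopoldt, \emph{Zur Struktur der $l$-Klassengruppe galoisscher Zahlk\"orper}, J. Reine Angew. Math. \textbf{199} (1958).

\bibitem{MW} B.~Mazur and A.~Wiles, \emph{Class fields of abelian extensions of $\Q$}, Invent. Math. \textbf{76} (1984).

\bibitem{McCallum} W.~G. McCallum, \emph{On the method of Coleman and Chabauty}, Math. Ann. \textbf{299} (1994).

\bibitem{MP} W.~G. McCallum and B.~Poonen, \emph{The method of Chabauty and Coleman}, in: Explicit methods in number theory, Panor. Synth\`eses \textbf{36}, Soc. Math. France, 2012.

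\bibitem{Mih07} P.~Mih\u{a}ilescu, \emph{A cyclotomic investigation of the Fermat--Catalan equation}, arXiv:math/0702766.

\bibitem{Mih25} P.~Mih\u{a}ilescu, \emph{The strong Fermat--Catalan equation}, arXiv:2509.18275.

\bibitem{OpenAI} OpenAI, \emph{Beal's conjecture and primes of order three}, preprint, December 2026, as cited in~\cite{AMP}.

\bibitem{Schaefer} E.~F. Schaefer, \emph{Computing a Selmer group of a Jacobian using functions on the curve}, Math. Ann. \textbf{310} (1998).

\bibitem{Serre} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, Vieweg, 1989.

\bibitem{Stoll} M.~Stoll, \emph{Chabauty without the Mordell--Weil group}, arXiv:1506.04286.

\bibitem{Thaine} F.~Thaine, \emph{On the ideal class groups of real abelian number fields}, Ann. of Math. \textbf{128} (1988).

\bibitem{Turcas} G.~C. \c{T}urca\c{s}, \emph{On Serre's uniformity question and the Bombieri--Lang conjecture}, arXiv:2612.13015.

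\bibitem{Washington} L.~C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\end{thebibliography}

\end{document}
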